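\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tS}{{\widetilde S}}
\newcommand{\eps}{\epsilon}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Leb}{\operatorname{Leb}}

\title{A short proof of the superdiffusive central limit theorem\\ for geodesic flows on surfaces with flat cylinder}
\author{Claude}
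\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lima, Matheus and Melbourne showed that the geodesic flow on a nonpositively curved surface with flat cylinder obeys a central limit theorem and a weak invariance principle with normalisation $(t\log t)^{1/2}$. We give a short proof that uses no invariant foliations, Chernov axioms or Young towers. The first return map to the vectors that cross the cylinder is already Markov, and its Gibbs property comes from one Lipschitz estimate for Jacobi fields. The argument covers all profile exponents $r>4$ and gives the variance explicitly.
\end{abstract}

\tableofcontents

\section{Introduction}

On a closed surface of negative curvature, time integrals of H\"older observables along the geodesic flow behave like sums of independent random variables. They obey the central limit theorem (CLT)~\cite{Ratner} and its functional version, the weak invariance principle (WIP)~\cite{DP}.

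Much less is understood when the curvature may vanish. Lima, Matheus and Melbourne obtained the usual limit laws for certain surfaces with a single flat geodesic~\cite{LMM24}. They then showed that a whole cylinder of flat geodesics makes the flow superdiffusive~\cite{LMM25}. The purpose of this paper is to give a short proof of the limit theorems of~\cite{LMM25}.

The setting is the following. Fix $r>4$ and $0<L<\varepsilon_0$. Let $\cR$ be the surface obtained by rotating the graph of
\[
\xi(s)=1+\max\{|s|-L,0\}^r,\qquad |s|\le\varepsilon_0,
\]
about the $s$-axis, and let $\cC=\{|s|\le L\}$ be its flat part. A \emph{surface with flat cylinder} is a closed connected $C^4$ Riemannian surface $S$ that contains $\cR$ and has curvature $K<0$ outside $\cC$.

Write $g_t$ for the geodesic flow on $M=T^1S$ and $\mu$ for the Liouville probability measure. Almost every geodesic meets $\{K<0\}$, so $\mu$ is ergodic by Pesin's theorem~\cite{Pesin}. Given a H\"older function $v:M\to\mathbb R$ with $\int v\,d\mu=0$, put $v_t=\int_0^t v\circ g_s\,ds$. Let $(s,\theta,\psi)$ be the unit vector at $(s,\theta)\in\cR$ making angle $\psi$ with $\partial_\theta$, and set
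\[
\alpha_\psi=\frac1{4\pi L}\int_{-L}^L\int_0^{2\pi}v(s,\theta,\psi)\,d\theta\,ds\quad(\psi=0,\pi),
\qquad I_v=\alpha_0^2+\alpha_\pi^2 .
\]
Thus $\alpha_0$ and $\alpha_\pi$ are the means of $v$ over the two families of closed orbits in $\cC$.

\begin{ltheorem}[Nonstandard/Standard CLT]\label{thm:CLT}
When $I_v>0$, we have $(t\log t)^{-1/2}v_t\to_d N(0,\sigma_v^2)$ as $t\to\infty$, with
\[
\sigma_v^2=\frac{4L^2}{\Area(S)}\,I_v .
\]
When $I_v=0$, we have $t^{-1/2}v_t\to_d N(0,\sigma^2)$ for some $\sigma^2\ge0$. For each $\eta\in(0,1]$, the observables with $\sigma^2=0$ form a closed subspace of infinite codimension in $\{v\in C^\eta(M):\int v\,d\mu=I_v=0\}$.
\end{ltheorem}

\begin{ltheorem}[Nonstandard WIP]\label{thm:WIP}
When $I_v>0$, the processes $W_n(t)=(n\log n)^{-1/2}v_{nt}$ on $(M,\mu)$ converge weakly in $C[0,1]$ to Brownian motion with variance $\sigma_v^2$.
\end{ltheorem}

\begin{rmk}
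For $r\ge5$ these are Theorems~A and~B of~\cite{LMM25}, with the variance constant made explicit. The range $4<r<5$ is not covered there. That paper also bounds the decay of correlations, a separate result which is not reproved here.
\end{rmk}

The normalisation $(n\log n)^{1/2}$ is familiar from intermittent maps~\cite{Gouezel} and billiards~\cite{BCD,BG,SV}, and the proof in~\cite{LMM25} follows the billiard route. It extends the regularity theory of Gerber and Wilkinson~\cite{GW} for horocycle foliations. It then verifies Chernov's axioms~\cite{Chernov} for a cross-section built as in~\cite{LMM24}, obtains a Young tower~\cite{Young}, and applies the limit theory of~\cite{BCD,LMMsub}. We replace these steps by three observations.
\begin{itemize}
\item The lifts of the central circle of $\cC$ are disjoint geodesics. Recording which of them a geodesic crosses is therefore a Markov coding, with no construction needed.
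\item The distortion of a Jacobi field involves only the \emph{sum} of the curvatures of two circles that touch from opposite sides. This sum dominates $|K|^{1/2}$. The bound available for a single curvature is weaker, which is what forces $r\ge5$ in~\cite{LMM25}.
\item Ptolemy's identity for Jacobi fields turns the resulting Lipschitz estimate into the Gibbs property of the Liouville measure.
\end{itemize}
A martingale argument then treats both normalisations at once.

Several ideas are borrowed. Pairing $|\nabla K|\ll|K|^{1/2}$ with lower bounds for Riccati solutions is due to~\cite{GW}. Our coding is a version of the classical cutting sequences~\cite{Series}, and we view the Liouville measure as a measure on geodesics as in~\cite{Otal}. Lemma~\ref{lem:proj} is the contraction property of rank one geodesics (compare~\cite{BF}), and Lemma~\ref{lem:escape} is a porosity argument (compare~\cite{KR}). Splitting the induced observable into a piecewise constant part and an $L^{2+\delta}$ part follows~\cite{BG,LMM25}. The martingale method is Gordin's~\cite{Gordin}. Our use of it with infinite variance, and the passage to the flow, are close to~\cite[Sections~2 and~3]{LMMsub}.

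No result of~\cite{LMM24,LMMsub,LMM25} is used. Besides ergodicity and textbook material, we quote quasicompactness for Gibbs--Markov maps, the martingale WIP, Eagleson's change of measure, and the density of closed orbits. Each is stated where it is needed.

Section~\ref{sec:surfaces} collects elementary geometry, and Section~\ref{sec:dist} proves the Lipschitz estimate. Section~\ref{sec:F} introduces the first return map, bounds its return time and shows that it is Gibbs--Markov. Theorems~\ref{thm:CLT} and~\ref{thm:WIP} are proved in Section~\ref{sec:WIP}.

\paragraph{Notation}
Both $A\ll B$ and $A=O(B)$ mean $|A|\le CB$, where $C$ depends only on $S$ (and on $v$ in Section~\ref{sec:WIP}). Two-sided bounds are written $A\approx B$, and $A\sim B$ means $A/B\to1$. The letter $\beta$ denotes a constant in $(0,1)$ that may be increased from one statement to the next. Dots are time derivatives, and $k=-K$.

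\section{Surfaces with flat cylinder}\label{sec:surfaces}

We begin with basic facts about geodesics near $\cC$ and about Jacobi fields.

\subsection{The collar}

Let $\rho$ be the signed distance from the \emph{core} $\{s=0\}$. The metric on $\cR$ is $d\rho^2+f(\rho)^2d\theta^2$, where $f$ is even, $f=1$ on $[-L,L]$, and $k=f''/f$. At $\rho=L+a$, as $a\downarrow0$,
\[
f-1\sim a^r,\quad f'\sim ra^{r-1},\quad k\sim r(r-1)a^{r-2},\quad k'\sim r(r-1)(r-2)a^{r-3}.
\]
Since $r>4$ and $k>0$ outside $\cC$, it follows that
\begin{equation}\label{eq:grad}
|\nabla k|\ll k^{1/2}\quad\text{on }S .
\end{equation}
Since $r^2<2r(r-1)$, we can fix $\eps\in(0,1)$ such that the region $|\rho|\le L+2\eps$ lies in $\cR$, and on this region
\begin{equation}\label{eq:eps}
k\text{ is nondecreasing in }|\rho|,\qquad (f')^2\le k\,(f^2-1).
\end{equation}
The \emph{collar} is the open set $\{|\rho|<L+\eps\}$. Everything in Sections~\ref{sec:surfaces} and~\ref{sec:dist} remains valid, with other constants, if $\eps$ is decreased.

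Along a geodesic in $\cR$ we have $\dot\rho=\sin\psi$ and $f\dot\theta=\cos\psi$, and the Clairaut constant $c=f\cos\psi$ is conserved. Hence
\begin{equation}\label{eq:clairaut}
(f\dot\rho)^2=f^2-c^2,\qquad \tfrac{d}{dt}(f\dot\rho)=f'(\rho).
\end{equation}
Also $|\rho|$ is a convex function of time.

An \emph{excursion} is a maximal geodesic segment in the collar. Consecutive excursions are at least time $\eps$ apart. A geodesic that enters the collar crosses it if $|c|<1$. It turns back at $|\rho|=L+b$, where $f(L+b)=|c|$, if $|c|>1$. In both cases $|\rho|$ is symmetric about the middle time $t_*$ of the excursion. If $|c|=1$ the geodesic never leaves, and we put $t_*=\infty$.

A crossing excursion spends time $T=2L(1-c^2)^{-1/2}$ in $\cC$. For $|\rho|=L+a$, we have $f^2-c^2\gg a^r+1-|c|$ when $|c|<1$. When $|c|>1$, we have $f^2-c^2\gg a^r-b^r$ and $b^r\approx|c|-1$. Integrating $dt=f(f^2-c^2)^{-1/2}|d\rho|$ and rescaling $a$ gives
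\begin{equation}\label{eq:neck}
\text{time spent outside $\cC$ by an excursion}\ \ll\ \big||c|-1\big|^{\frac1r-\frac12}.
\end{equation}

\subsection{Jacobi fields}

Let $\tS$ be the universal cover and $\Gamma$ the deck group. The lifts of the core are called \emph{lines}. They are disjoint, as are their collars, and a geodesic crosses each line at most once.

For $p\ne q$ in $\tS$, solve $\ddot y=ky$ with $y(0)=0$, $\dot y(0)=1$ along the geodesic from $p$ to $q$. Let $J(p,q)$ and $u(p,q)$ be the values of $y$ and $\dot y/y$ at $q$. Then $J$ is symmetric, and $J\,dt\,d\phi$ is the area element in polar coordinates at $p$. The number $u(p,q)$ is the curvature at $q$ of the circle centred at $p$.

Along a geodesic $\gamma$ we have $J(\gamma(s),\gamma(t))=y_1(s)y_2(t)-y_2(s)y_1(t)$ for $s<t$, where $y_1,y_2$ are solutions with Wronskian~$1$. So for points $p,o,o',q$ in this order on $\gamma$,
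\begin{align}
J(p,q)&=J(p,o)J(o,q)\,\big(u(p,o)+u(q,o)\big),\label{eq:three}\\
J(p,o')J(o,q)&=J(p,q)J(o,o')+J(p,o)J(o',q).\label{eq:ptolemy}
\end{align}
The second formula is Ptolemy's identity.

The function $u$ is positive and solves $\dot u=k-u^2$. The curvature $k$ is bounded, and it is bounded away from zero within distance $\eps/2$ of any point outside the collars. Comparison with constant curvature gives $\kappa>0$ such that
\begin{equation}\label{eq:u}
u(p,q)\ll1\ \text{ if }d(p,q)\ge\eps,\qquad u(p,q)\ge\kappa\ \text{ if $q$ is outside the collars}.
\end{equation}
Consequently, if $o\in[p,q]$ and the segment $[o,q]$ spends time $N$ outside the collars, then
\begin{equation}\label{eq:decay}
J(p,o)\le e^{-\kappa N}J(p,q).
\end{equation}

\subsection{Projection to a line}

Given a line $\ell$, extend $(\rho,\theta)$ to Fermi coordinates on $\tS$. Thus $\rho$ is the signed distance to $\ell$, and $\theta\in\mathbb R$ is the position of the nearest point of $\ell$.

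\begin{lemma}\label{lem:proj}
Along any geodesic segment that avoids the collar of $\ell$, the coordinate $\theta$ varies by at most $\pi/f'(L+\eps)$. In particular this holds along every other line.
\end{lemma}

\begin{proof}
The metric is $d\rho^2+f(\rho,\theta)^2d\theta^2$ with $\partial_\rho^2f=kf\ge0$. So $|\partial_\rho f|\ge f'(L+\eps)$ outside the collar. Writing $\dot\rho=\sin\psi$ and $f\dot\theta=\cos\psi$, the geodesic equation is $\dot\psi=\partial_\rho f\,\dot\theta$. If $\cos\psi$ vanishes somewhere, the geodesic is perpendicular to $\ell$ and $\theta$ is constant. Otherwise $\psi$ is monotone on the segment and stays in an interval of length $\pi$.
\end{proof}

\section{Distortion of Jacobi fields}\label{sec:dist}

The goal of this section is Proposition~\ref{prop:lip}, the only distortion estimate in the paper. It rests on two lemmas.

\begin{lemma}\label{lem:sum}
If $o$ is an interior point of $[p,q]$, then $u(p,o)+u(q,o)\gg k(o)^{1/2}$.
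\end{lemma}

\begin{proof}
Outside the collars this follows from~\eqref{eq:u}, so let $o$ lie in a collar. By convexity, $|\rho|$ does not decrease as we move from $o$ towards one of the endpoints, say $p$. Move until reaching $p$ or the boundary of the collar. By~\eqref{eq:eps}, $k\ge k(o)$ on this stretch.

Now traverse the stretch towards $o$. The function $u(p,\cdot)$ starts at $+\infty$ or at a value at least $\kappa$, and $\dot u=k-u^2>0$ whenever $u<k(o)^{1/2}$. Hence $u(p,o)\ge\min\{\kappa,k(o)^{1/2}\}$.
\end{proof}

The next lemma says that a thin triangle with its base outside the collars has area at most a constant times its base.

\begin{lemma}\label{lem:area}
If $q$ is outside the collars, then $\int_{[p,q]}J(p,o)\,do\ll J(p,q)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the geodesic from $q$ through $p$, and let $d=d(p,q)$. Put $Y(t)=J(p,\gamma(t))/J(p,q)$ on $[0,d]$ and $Y=0$ afterwards, so that $Y$ is nonincreasing. By~\eqref{eq:decay}, the times outside the collars contribute at most $1/\kappa$ to $\int Y$, and $Y\le e^{-\kappa\eps(i-1)}$ at the start of the $i$th excursion. It therefore suffices to show that an excursion starting at $t_1<d$ contributes $O(Y(t_1))$. Its second half contributes no more than its first, so we only consider $[t_1,t_*]$.

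Let $Z=(f^2-\min\{c^2,1\})^{1/2}>0$ along the excursion. We claim that $\ddot Z\le kZ$. By~\eqref{eq:clairaut}, $z=f\dot\rho$ satisfies $\dot z=f'$ and $\ddot z=kz$. If $|c|\le1$ then $Z=|z|$. If $|c|>1$ then $Z^2=f^2-1=z^2+c^2-1$, and~\eqref{eq:eps} gives
\[
Z\ddot Z=kz^2+(c^2-1)(f')^2/Z^2\le kZ^2 .
\]
This proves the claim.

Hence $\dot YZ-Y\dot Z$ is nondecreasing on $[t_1,\min\{t_*,d\}]$. It is nonpositive at the right endpoint, because $\dot Z(t_*)=0$ and $Y(d)=0$. So $Y/Z$ is nonincreasing, and $Y\ll Y(t_1)Z$ since $Z(t_1)\gg1$. Finally,
\[
\int_{t_1}^{t_*}Z\,dt=\int Zf\,(f^2-c^2)^{-1/2}\,|d\rho| .
\]
For $|c|\le1$ the integrand is $f$. For $|c|>1$ the integral is
\[
\ll\int_b^\eps\Big(\frac{a^r}{a^r-b^r}\Big)^{1/2}da\le\int_b^\eps\Big(\frac a{a-b}\Big)^{1/2}da\le2\eps .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:lip}
If $q$ is outside the collars and $d(p,q)\ge\eps$, then $|\nabla_q\log J(p,q)|\ll1$.
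\end{prop}

\begin{proof}
The radial derivative is $u(p,q)\ll1$. For the other derivative, differentiate $\ddot y=ky$ with respect to the angle $\phi$ at $p$. Variation of constants gives
\[
\partial_\phi J(p,q)=\int_{[p,q]}J(o,q)\,\partial_\phi k(o)\,J(p,o)\,do,
\qquad |\partial_\phi k(o)|\le|\nabla k(o)|\,J(p,o).
\]
Arclength on the circle through $q$ is $J(p,q)\,d\phi$. By~\eqref{eq:three}, the derivative of $\log J$ along this circle has size
\[
\frac{|\partial_\phi J(p,q)|}{J(p,q)^2}\le\int_{[p,q]}\frac{|\nabla k(o)|}{u(p,o)+u(q,o)}\cdot\frac{J(p,o)}{J(p,q)}\,do .
\]
The first factor is bounded, by~\eqref{eq:grad} and Lemma~\ref{lem:sum}. The second has bounded integral, by Lemma~\ref{lem:area}.
\end{proof}

\section{The first return map $F=g_\tau:\Sigma\to\Sigma$}\label{sec:F}

We now take as cross-section the vectors that are about to cross the collar. After estimating the return time, we code the return map and prove the Gibbs property.

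\subsection{The cross-section and flux measure}

On each boundary circle of the collar, the inward unit vectors have coordinates $(\theta,c)$. The Liouville volume induces on them the flux measure $f|\sin\psi|\,d\theta\,d\psi=d\theta\,dc$, which is preserved by flowing from one section to another. Let $\Sigma$ be the set of inward vectors with $|c|<1$. Its total flux is $8\pi$, and we let $\nu$ be the normalised flux on $\Sigma$.

By ergodicity, almost every orbit meets $\Sigma$ infinitely often in both time directions, and we discard the other orbits. The first return map $F=g_\tau$ is invertible and ergodic on $(\Sigma,\nu)$. The total Liouville volume is $2\pi\Area(S)$, and $c$ is uniformly distributed on $(-1,1)$. Hence
\begin{equation}\label{eq:kac}
\bar\tau=\int\tau\,d\nu=\frac{\Area(S)}4,\qquad \nu(T>t,\ \pm c>0)\sim L^2t^{-2}.
\end{equation}

\subsection{Excursion times}

\begin{lemma}\label{lem:escape}
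Let $p\in\tS$ lie on no line. Let $N(\phi)$ be the time that the ray $\gamma_\phi$ from $p$ in direction $\phi$ spends outside the collars before it first meets a line. Then $\Leb(N>n)\ll\beta^n$, uniformly in $p$.
\end{lemma}

\begin{proof}
Take a Lipschitz function $\zeta:\tS\to[0,1]$ that equals $1$ outside the collars and vanishes within distance $L+\eps/2$ of the lines. We may replace $N(\phi)$ by the larger quantity $\int\zeta(\gamma_\phi)\,dt$, taken up to the first meeting with a line. Put $G_n=\{N>n\}$. In this proof we apply Sections~\ref{sec:surfaces} and~\ref{sec:dist} with $\eps/4$ in place of $\eps$.

Let $n\ge1$ and $\phi\in G_n$, and let $t\ge1$ be the first time at which the integral reaches $n$. On the circle of radius $t$ about $p$, take the open arc $\Lambda$ of length $\eps/2$ centred at $\gamma_\phi(t)$. Let $I$ be the corresponding interval of directions. The arc stays at distance at least $L+\eps/4$ from the lines, which has three consequences.
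\begin{itemize}
\item[(i)] $J(p,\cdot)\approx|I|^{-1}$ on $\Lambda$, by Proposition~\ref{prop:lip}.
\item[(ii)] $\int_{[p,q]}\zeta=n+O(1)$ for $q\in\Lambda$, because Lemma~\ref{lem:area} bounds the derivative of this integral along $\Lambda$.
\item[(iii)] $[p,q]$ meets no line for $q\in\Lambda$, because $p$ and $\Lambda$ lie in the same component of the complement of the lines, and this component is convex.
\end{itemize}

We show that a definite proportion of the rays through $\Lambda$ meet a line soon afterwards. By~\eqref{eq:u} and convexity of Jacobi fields,
\[
1+\kappa s\le\frac{J(p,\gamma_{\phi'}(t+s))}{J(p,\gamma_{\phi'}(t))}\le e^{Cs}\qquad(\phi'\in I,\ s\ge0).
\]
Put $D=\operatorname{diam}S+2$ and fix $s_0$ with $D/(1+\kappa s_0)<\eps/4$. In the sector with directions $I$ and beyond radius $t+s_0$, radial projection to $\Lambda$ divides lengths by at least $1+\kappa s_0$. So the ball of radius $D$ about $\gamma_\phi(t+s_0+D)$ lies in the sector.

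Some line passes within $\operatorname{diam}S$ of the centre of this ball. Hence the ball contains a unit ball $B$ that is separated from $p$ by a line. Let $I'\subset I$ be the set of directions of rays that meet $B$. Computing in polar coordinates and using~(i), we get $\pi\le\Area(B)\ll|I'|/|I|$. Rays in $I'$ meet a line before time $t+s_0+2D$. So by (ii) and (iii), there is a constant $C_1$ with $I'\subset G_{n-C_1}\setminus G_{n+C_1}$.

The intervals $I$ cover $G_n$. By Vitali's lemma, some disjoint subfamily has total length at least $|G_n|/5$. Therefore
\[
|G_{n+C_1}|\le|G_n|\le C_2\big(|G_{n-C_1}|-|G_{n+C_1}|\big)
\]
for a constant $C_2$. Thus $|G_{n+C_1}|\le\frac{C_2}{1+C_2}|G_{n-C_1}|$, and the lemma follows.
\end{proof}

\begin{cor}\label{cor:tau}
There is $\delta>0$ such that $\tau-T\in L^{2+\delta}(\nu)$.
\end{cor}

\begin{proof}
Write $\tau-T=N+\sum_{i\ge0}s_i$. Here $N$ is the time spent outside the collar before returning to $\Sigma$, and $s_0$ is the time that the initial excursion spends outside $\cC$. For $i\ge1$, $s_i$ is the duration of the $i$th later excursion before the return, or $0$ if there is none.

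Apply Lemma~\ref{lem:escape} at the point where the initial excursion ends. Flux is bounded by length times angle, so $\nu(N>n)\ll\beta^n$.

Next, the map sending $x\in\Sigma$ to the entry vector of its $i$th excursion is injective and preserves flux. By~\eqref{eq:neck}, the $s_i$ are therefore bounded in $L^{2+2\delta}$ whenever $2+2\delta<2r/(r-2)$. Since $s_i=0$ unless $N\ge i\eps$, H\"older's inequality shows that $\|s_i\|_{2+\delta}$ decays exponentially in $i$.
\end{proof}

\subsection{Symbolic coding}

A \emph{half-plane} is one of the two open sides of a line. We call $H'$ a \emph{child} of $H$, and $H$ a \emph{parent} of $H'$, if $H'\subsetneq H$ and no half-plane lies strictly between them. A \emph{chain} is a sequence of half-planes, each a child of the one before.

Since the lines are disjoint, the half-planes entered successively by a geodesic form a chain. Conversely, given a chain $H_0,\dots,H_n$, any geodesic that passes from the complement of $H_0$ into $H_n$ enters $H_0,\dots,H_n$ consecutively. This is the Markov property. For such a geodesic, let $p_j$ be the point where it enters the collar of $\partial H_j$.

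\begin{lemma}\label{lem:contract}
For a given chain and $1\le j\le n$, the point $p_j$ is confined to an arc of the collar boundary of length $O(\beta^{\min\{j,n-j\}})$.
\end{lemma}

\begin{proof}
The line $\partial H_{j-1}$ avoids the collar of $\partial H_j$, and so does the part of the geodesic from $\partial H_{j-1}$ to $p_j$. By Lemma~\ref{lem:proj}, $p_j$ is confined to an arc of bounded length.

Now let $1<j<n$. We pass from one segment $[p_1,p_n]$ to another by sliding $p_1$ along its arc, and then $p_n$, at unit speed. Every intermediate segment crosses $\partial H_j$. So it has $|c|<1$ in that collar, and it meets the collar boundary at an angle bounded away from zero. While $p_1$ slides, the normal component of the variation field at $p_j$ is at most
\[
J(p_n,p_j)/J(p_n,p_1)\le e^{-\kappa\eps(j-1)},
\]
by~\eqref{eq:decay}. Hence $p_j$ moves by $O(e^{-\kappa\eps j})$. Similarly, it moves by $O(e^{-\kappa\eps(n-j)})$ while $p_n$ slides.
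\end{proof}

Fix a line $\ell$ with its Fermi coordinates, and put $H^\pm=\{\pm\rho>0\}$. Every half-plane is a $\Gamma$-translate of exactly one of $H^\pm$, and the stabiliser of $H^\pm$ is generated by $\theta\mapsto\theta+2\pi$. For a sign $e$, call a parent $H$ of $H^e$ \emph{normalised} if $\inf\theta(\partial H)\in[0,2\pi)$. Let $B^e$ be the union of the complements of the normalised parents of $H^e$.

A lift of $x\in\Sigma$ determines a chain $(H_j)_{j\in\Z}$, where $H_0$ is the first half-plane entered after time $0$. Exactly one lift has $H_0\in\{H^+,H^-\}$ and $H_{-1}$ normalised. Define $X_0(x)=H_1$ for this \emph{normalised lift}, and put $X_j=X_0\circ F^j$.

The \emph{letters} of the coding are thus the children of $H^+$ and $H^-$. For a letter $A\subset H^e$, there are a unique sign $e'$ and a unique $h_A\in\Gamma$ such that $A=h_AH^{e'}$ and $h_A^{-1}H^e$ is normalised. We say that $A$ \emph{begins} with $e$ and \emph{ends} with $e'$. In a \emph{word}, each letter begins with the sign that ends the previous letter.

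For a word $\bw=A_0\cdots A_{n-1}$ beginning with $e$ and ending with $e'$, put
\[
h_\bw=h_{A_0}\cdots h_{A_{n-1}},\qquad H_\bw=h_\bw H^{e'},\qquad [\bw]=\{X_0\cdots X_{n-1}=\bw\}.
\]
Then $x\in[\bw]$ exactly when the normalised lift of $x$ passes from $B^e$ to $H_\bw$.

Write the Liouville volume on $T^1\tS$ as $d\lambda\,dt$, so that $\lambda$ is a $\Gamma$-invariant measure on oriented geodesics. Let $\lambda(B,B')$ be the measure of the geodesics that pass from $B$ to $B'$. Then
\begin{equation}\label{eq:word}
8\pi\,\nu[\bw]=\lambda(B^e,H_\bw)>0 .
\end{equation}

\subsection{The Gibbs property}

\begin{lemma}\label{lem:product}
Let $H_0,\dots,H_n$ be a chain with $H_0=H^e$ and $n\ge0$. There are positive functions $J_1,J_2$ such that
\[
J(p,q)=J_1(p)J_2(q)\,e^{O(\beta^n)}
\]
for all $p\in B^e$ and all $q$ lying in a child of $H_n$. The implied constant does not depend on the chain.
\end{lemma}

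\begin{proof}
Consider the entry points $p_j$ of the segment $[p,q]$. By Lemma~\ref{lem:proj} and the normalisation, $p_0$ lies in a fixed bounded arc. Choose a point $o$ on this arc. By~\eqref{eq:three}, \eqref{eq:u} and Proposition~\ref{prop:lip},
\[
J(p,q)\approx J(p,p_0)J(p_0,q)\approx J(p,o)J(o,q).
\]
This proves the lemma for bounded $n$.

For large $n$, take $i=[n/3]$ and $j=[2n/3]$. By~\eqref{eq:decay}, $J(p,p_i)\le\beta^nJ(p,p_j)$. Also $J(p_j,q)\le J(p_i,q)$. So Ptolemy's identity~\eqref{eq:ptolemy} gives
\[
J(p,q)=\frac{J(p,p_j)\,J(p_i,q)}{J(p_i,p_j)}\,\big(1+O(\beta^n)\big).
\]
By Lemma~\ref{lem:contract} and Proposition~\ref{prop:lip}, we can replace $p_i$ and $p_j$ by fixed points of their arcs at the cost of a factor $e^{O(\beta^n)}$.
\end{proof}

\begin{prop}\label{prop:gibbs}
Let $\ba,\ba',\bb,\bb'$ be nonempty words, and let $\bw$ have length $n\ge0$. If the four concatenations below are words, then
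\[
\nu[\ba\bw\bb]\,\nu[\ba'\bw\bb']\le e^{C\beta^n}\,\nu[\ba\bw\bb']\,\nu[\ba'\bw\bb].
\]
\end{prop}

\begin{proof}
Suppose that $\ba$ begins with $e_0$ and ends with $e$. By~\eqref{eq:word} and invariance of $\lambda$, we have $8\pi\,\nu[\ba\bw\bb]=\lambda(B,B')$, where $B=h_\ba^{-1}B^{e_0}$ and $B'=H_{\bw\bb}$. Here $B\subset B^e$ depends only on $\ba$. The set $B'$ does not depend on $\ba$, and it lies in a child of $H_\bw$ (read as $H^e$ if $n=0$).

Let $D_R$ be the ball of radius $R$ about a fixed point. Polar coordinates at $p$ give the Blaschke--Petkantschin formula
\[
\int_{B\cap D_R}\int_{B'\cap D_R}\frac{dq\,dp}{J(p,q)}
=\int\Leb\{s<t:\gamma(s)\in B\cap D_R,\ \gamma(t)\in B'\cap D_R\}\,d\lambda(\gamma).
\]
A geodesic passing from $B$ to $B'$ has a backward ray in $B$ and a forward ray in $B'$. For such a geodesic, the integrand on the right is at most $4R^2$ and is asymptotic to $R^2$. For other geodesics it vanishes. By dominated convergence,
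\[
\lambda(B,B')=\lim_{R\to\infty}R^{-2}\int_{B\cap D_R}\int_{B'\cap D_R}\frac{dq\,dp}{J(p,q)} .
\]
Apply this to each of the four words and use Lemma~\ref{lem:product}. The integrals of $1/J_1$ and $1/J_2$ are the same on the two sides of the inequality.
\end{proof}

Sum the inequality over single letters $\bb'$. It follows that for every \emph{past} $y=\cdots y_{-1}y_0$, the conditional probability
\[
\nu(\bb\,|\,y)=\lim_{j\to\infty}\frac{\nu[y_{-j}\cdots y_0\bb]}{\nu[y_{-j}\cdots y_0]}
\]
exists. Moreover,
\begin{equation}\label{eq:GM}
\nu(\bb\,|\,y)\le e^{C\beta^n}\nu(\bb\,|\,y')
\end{equation}
whenever $y$ and $y'$ end with the same sign and share their last $n\ge0$ letters. In other words, deleting the last letter is a Gibbs--Markov map on the space of pasts. It has two images, one for each sign, and each has measure $\frac12$.

Let $\cF_j=\sigma(X_i:i\le j)$, and identify $\cF_0$-measurable functions with functions of the past. The transfer operator of the Gibbs--Markov map is
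\[
PU=E(U\circ F\,|\,\cF_0),\qquad P^nU(y)=\sum_{|\bb|=n}\nu(\bb\,|\,y)\,U(y\bb).
\]
Give two pasts distance $\beta^n$ if they share exactly their last $n$ letters. Let $\cB$ be the space of Lipschitz functions, with its usual norm.

\begin{cor}\label{cor:P}
{\rm(1)} If $U$ depends only on the last $n\ge1$ letters, then $\|P^nU\|_\cB\ll\|U\|_1$, uniformly in $n$.

{\rm(2)} The operator $1-P$ has a bounded inverse on the mean zero functions in $\cB$.
\end{cor}

\begin{proof}
Averaging~\eqref{eq:GM} over $y'$ gives $\nu(\bb\,|\,y)\ll\nu[\bb]$. Together with~\eqref{eq:GM} itself, this proves~(1). The transfer operator of a Gibbs--Markov map is quasicompact on Lipschitz functions~\cite[Section~1]{AD}, so $1-P$ is Fredholm of index zero. By ergodicity its kernel consists of the constants, which proves~(2).
\end{proof}

\section{Nonstandard WIP for surfaces with flat cylinder}\label{sec:WIP}

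It remains to approximate $v_t$ by a martingale. Let $v\in C^\eta(M)$ have mean zero, and define
\[
V=\int_0^\tau v\circ g_t\,dt:\Sigma\to\mathbb R .
\]
Then $V\in L^1(\nu)$ and $\int V\,d\nu=0$. All bounds on $V$ below are linear in $\|v\|_{C^\eta}$.

\subsection{The induced observable}

\begin{lemma}\label{lem:Phi}
There is a function $\Phi$ of $X_0$ such that $V-\Phi\in L^{2+\delta}$ for some $\delta>0$. If $I_v=0$ then $\Phi=0$. Otherwise $\nu(|\Phi|>t)\sim L^2I_v\,t^{-2}$.
\end{lemma}

\begin{proof}
Let $\alpha=\alpha_0$ where $c>0$ and $\alpha=\alpha_\pi$ where $c<0$. While the orbit crosses $\cC$, the coordinate $\rho$ moves at constant speed $2L/T$, and $\psi$ is within $O(1/T)$ of $0$ or $\pi$. So during each time interval of length $2\pi$, the orbit stays within $O(1/T)$ of a closed orbit in $\cC$. Summing over these intervals gives a Riemann sum for $\alpha$, and hence
\[
V=\alpha T+O(T^{1-\eta})+O(\tau-T).
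\]
Bounded errors are absorbed here, since $\tau-T\ge\eps$.

Put $\Theta=\inf\theta(\partial X_0)$. By Lemma~\ref{lem:proj}, the normalised lift enters the collar of $\ell$ at $\theta=O(1)$ and leaves it at $\theta=\Theta+O(1)$. Since $\dot\theta=c/f^2$ and $(1-|c|)T\le2L$, we get $\Theta=\operatorname{sgn}(c)\,T+O(\tau-T)$. Therefore
\[
\Phi=\alpha_0\max\{\Theta,0\}+\alpha_\pi\max\{-\Theta,0\}=\alpha T+O(\tau-T).
\]
By~\eqref{eq:kac} and Corollary~\ref{cor:tau}, all the error terms lie in $L^{2+\delta}$ for small $\delta$. In particular they do not affect the tail asymptotics, which for $\alpha T$ are given by~\eqref{eq:kac}.
\end{proof}

Let $E_n$ denote conditional expectation given $X_{-n},\dots,X_n$.

\begin{lemma}\label{lem:approx}
$\|V-E_nV\|_2\ll\beta^n$ for $n\ge0$.
\end{lemma}

\begin{proof}
Suppose that $x$ and $x'$ share the letters $X_{-n},\dots,X_n$, where $n\ge1$. Their normalised lifts then share $H_{-n},\dots,H_{n+1}$. By Lemma~\ref{lem:contract}, the two segments $[p_0,p_1]$ have endpoints within $O(\beta^n)$ of each other, so $\tau(x)-\tau(x')=O(\beta^n)$. By convexity of distance, the two geodesics are $O(\beta^n)$-close on $[0,\tau(x)]$. As $\tau\ge\eps$, so are their velocities. Hence
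\begin{equation}\label{eq:var}
|V(x)-V(x')|\ll\beta^{\eta n}\,\tau(x),
\end{equation}
and so $\|V-E_nV\|_1\ll\beta^{\eta n}$. On the other hand, $V-E_nV=(V-\Phi)-E_n(V-\Phi)$ is bounded in $L^{2+\delta}$ for all $n\ge0$. Interpolate between these two bounds.
\end{proof}

\subsection{Martingale decomposition}

\begin{lemma}\label{lem:gordin}
Let $U\in L^1$ be a mean zero function of $X_{-n},\dots,X_n$. Then $U=m+\chi\circ F-\chi$, where $m$ is $\cF_0$-measurable, $Pm=0$, and
\[
\|\chi\|_q\le3n\|U\|_q+C\|U\|_1\qquad(1\le q\le\infty).
\]
For $n=0$ the first term on the right is absent.
\end{lemma}

\begin{proof}
The function $U'=U\circ F^{-n}$ depends on the last $2n+1$ letters of the past. By Corollary~\ref{cor:P}, we may define
\[
\chi'=\sum_{j=1}^{2n}P^jU'+(1-P)^{-1}P^{2n+1}U',
\]
and the last term is uniformly $O(\|U\|_1)$. Then $(1-P)\chi'=PU'$. So $m=U'+\chi'-\chi'\circ F^{-1}$ satisfies $Pm=0$. Take $\chi=\sum_{j=1}^nU\circ F^{-j}-\chi'\circ F^{-1}$.
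\end{proof}

Apply Lemma~\ref{lem:gordin} to $E_0V$ and to each difference $E_nV-E_{n-1}V$, and add the results. By Lemmas~\ref{lem:Phi} and~\ref{lem:approx},
\begin{equation}\label{eq:mart}
V=m+\chi\circ F-\chi,\qquad Pm=0,\qquad \chi\in L^2,\qquad m-\Phi\in L^2 .
\end{equation}
Since $Pm=0$, the sequence $m\circ F^j$ consists of martingale differences for $(\cF_j)$.

Define $b_n$ and $\varsigma^2$ by
\[
(b_n^2,\varsigma^2)=
\begin{cases}
(n\log n,\ L^2I_v)&\text{if }I_v>0,\\
(n,\ \|m\|_2^2)&\text{if }I_v=0.
\end{cases}
\]
From now on $n$ may tend to infinity through real values. For any function $U$ and any $b>0$, we have
$\|\max_{1\le j\le n}|U|\circ F^j\|_1\le b+n\int_b^\infty\nu(|U|>t)\,dt$. Taking $b$ proportional to $n^{1/2}$ shows that
\begin{equation}\label{eq:max}
\Big\|\max_{0\le j\le n}|U|\circ F^j\Big\|_1=o(b_n)
\end{equation}
for $U=m$ and $U=\chi$, and also for $U=\tau$ when $I_v>0$.

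\begin{prop}\label{prop:M}
On $(\Sigma,\nu)$, the processes $M_n(t)=b_n^{-1}\sum_{j=1}^{[nt]}m\circ F^j$ converge weakly in $D[0,\infty)$ to Brownian motion with variance $\varsigma^2$.
\end{prop}

\begin{proof}
We use the martingale WIP~\cite[Theorem~7.1.4(a)]{EK}, which goes back to~\cite{McLeish}. It gives the conclusion provided that, for each $t$, the largest jump of $M_n$ on $[0,t]$ tends to $0$ in $L^1$ and
\begin{equation}\label{eq:QV}
b_n^{-2}\sum_{j=1}^{[nt]}m^2\circ F^j\to\varsigma^2t\quad\text{in probability}.
\end{equation}
The first condition is~\eqref{eq:max}. If $I_v=0$, the second is the ergodic theorem.

Suppose that $I_v>0$. The sums of $(m-\Phi)^2\circ F^j$ are $O(n)$ in $L^1$. By Minkowski's inequality, it is enough to prove~\eqref{eq:QV} with $\Phi$ in place of $m$. Put $q_n=n^{1/2}(\log n)^{1/4}$ and $U=\Phi^21_{\{|\Phi|\le q_n\}}$. The tail asymptotics in Lemma~\ref{lem:Phi} give
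\[
n\,\nu(U\ne\Phi^2)\to0,\qquad \int U\,d\nu\sim L^2I_v\log n,\qquad \|U\|_2\ll q_n .
\]
Apply Lemma~\ref{lem:gordin} to $U-\int U\,d\nu$, which is a function of $X_0$. Martingale differences are orthogonal, so for fixed $t$,
\[
\Big\|\sum_{j=1}^{[nt]}\big(U-{\textstyle\int}U\,d\nu\big)\circ F^j\Big\|_2\ll n^{1/2}q_n=o(b_n^2).
\]
This proves~\eqref{eq:QV}.
\end{proof}

\subsection{Proof of the limit laws for the flow}

\begin{proof}[Proof of Theorems~\ref{thm:CLT} and~\ref{thm:WIP}]
Write a point of $(M,\mu)$ as $g_sx$ with $x\in\Sigma$ and $0\le s<\tau(x)$. Then $x$ has law $\tau\nu/\bar\tau$. By~\eqref{eq:max}, $M_n\circ F-M_n\to0$ in probability, uniformly on compact time intervals. For an ergodic map, a weak limit law with this asymptotic invariance holds under every absolutely continuous probability measure (\cite{Eagleson}, \cite[Theorem~1]{Zweimuller}). So Proposition~\ref{prop:M} also holds under $\tau\nu/\bar\tau$.

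Let $N_t$ count the visits of the orbit to $\Sigma$ during $(0,t]$. By the ergodic theorem, $N_{nt}/n\to t/\bar\tau$ almost surely, uniformly for $t\in[0,1]$. Hence $M_n(N_{nt}/n)$ converges weakly to Brownian motion with variance $\varsigma^2/\bar\tau$. By~\eqref{eq:mart},
\[
\big|v_{nt}-b_nM_n(N_{nt}/n)\big|\ll\max_{0\le j\le N_n}(|m|+|\chi|)(F^jx)+\tau(x)+\tau(F^{N_{nt}}x)
\]
for $t\in[0,1]$. By~\eqref{eq:max}, the first two terms on the right are $o(b_n)$ in probability.

If $I_v>0$, then~\eqref{eq:max} shows that the last term is also $o(b_n)$ in probability, uniformly in $t$. By~\eqref{eq:kac}, $\varsigma^2/\bar\tau=4L^2I_v/\Area(S)$. This proves Theorem~\ref{thm:WIP} and the first assertion of Theorem~\ref{thm:CLT}.

If $I_v=0$, take $t=1$. The last term is the length of the return interval containing time $n$. Its law does not depend on $n$, because $\mu$ is invariant. This proves the standard CLT, with $\sigma^2=\|m\|_2^2/\bar\tau$.

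Finally we consider the degenerate case. On the space $\{v\in C^\eta:\int v\,d\mu=I_v=0\}$, the map $v\mapsto m\in L^2$ is linear and bounded. So its kernel $\{\sigma^2=0\}$ is a closed subspace.

Closed orbits are dense in $M$~\cite{Ballmann}, so for any $d$ there are distinct closed orbits $\gamma_1,\dots,\gamma_d$ that meet $\Sigma$. Choose Lipschitz functions $\varphi_i$ with $\int_{\gamma_j}\varphi_i=\delta_{ij}$, each supported near a point of $\gamma_i$ that does not lie over $\cC$. If the supports are small, then $\tau$ is bounded on the return segments that meet them.

Let $v=\sum t_i\varphi_i$ have mean zero. Then $I_v=0$, and $V$ vanishes wherever $\tau$ is large. Since $x$ and $x'$ can be exchanged in~\eqref{eq:var}, we get $\|V-E_nV\|_\infty\ll\beta^{\eta n}$. Hence $\chi\in L^\infty$ by Lemma~\ref{lem:gordin}. If $\sigma^2=0$, then $V=\chi\circ F-\chi$. So $v_t$ is bounded uniformly in $t$, almost everywhere and thus everywhere by continuity. Evaluating on $\gamma_i$ gives $t_i=0$. The kernel therefore has codimension at least $d-1$, and $d$ is arbitrary.
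\end{proof}

\end{document}
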